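\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\defeq}{\mathrel{\mathop{:}}=}

\title[Torsion groups with prescribed simple quotients]{Torsion groups whose profinite completions are products of finite simple groups}
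\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that an infinite product $P$ of non-abelian finite simple groups is the profinite completion of a finitely generated residually finite torsion group $\Gamma$ if and only if $P$ is topologically finitely generated and the ranks of its factors tend to infinity. The group $\Gamma$ can be chosen to contain any given countable residually finite torsion group, and in addition to be $2$-generated if the factors of $P$ are pairwise non-isomorphic.
\end{abstract}
\maketitle

\section{Introduction}

Given a class of groups $\mathcal{C}$, one calls a group \emph{residually $\mathcal{C}$} if each of its non-trivial elements survives in a quotient that lies in $\mathcal{C}$. Olshanskii and Osin~\cite[Problem 3.4]{OO} asked whether a finitely generated infinite torsion group can be residually $\mathcal{FS}$, where $\mathcal{FS}$ is the class of finite simple groups. Schesler~\cite{Sch} showed that it can. He proved that every finitely generated residually finite torsion group, and in the published version of his paper every countable one, embeds in a finitely generated torsion group that is residually $\mathcal{FS}$. The simple quotients in his construction are alternating groups whose degrees depend on the given group, and the other finite quotients are not controlled. This suggests the following problem.

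\begin{problem}\label{prob}
Which infinite products $P=\prod_{i\in\N}S_i$ of non-abelian finite simple groups contain a dense finitely generated torsion subgroup? Which of them are profinite completions of finitely generated torsion groups?
\end{problem}

Apart from topological finite generation there is one known obstruction, which is explained in~\cite{Sch}. If a finitely generated group is residually a finite simple group that does not contain $\Alt(k)$, for a fixed $k$, then it is a subdirect product of finitely many linear groups~\cite[Theorem 16.4.2(i)]{LS}. Such a group is finite if it is torsion. Hence $P$ must have \emph{growing rank}, which means that each $\Alt(k)$ embeds in almost all $S_i$. Under these two conditions Kassabov and Nikolov~\cite{KN} proved that $P$ contains a \emph{frame}, i.e.\ a finitely generated subgroup $\Gamma\geq\bigoplus_i S_i$ for which $\widehat{\Gamma}\to P$ is an isomorphism. Their frames contain elements of infinite order. Frames with two generators were found by Kionke and Schesler~\cite{KStel} in some particular products, such as $\prod_j\Alt(5^j)$.

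We solve Problem~\ref{prob} by showing that there is no further obstruction, and that Schesler's embedding theorem holds in each of the remaining products.

\begin{theorem}\label{thm:main}
For a product $P=\prod_{i\in\N}S_i$ of non-abelian finite simple groups the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $P$ contains a dense finitely generated torsion subgroup.
\item $P$ is topologically finitely generated and has growing rank.
\item Every countable residually finite torsion group $G$ embeds in a finitely generated residually finite torsion group $\Gamma$ with $\widehat{\Gamma}\cong P$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:gen}
Let $P$ be topologically $d$-generated and of growing rank. The group $\Gamma$ in Theorem~\ref{thm:main} can be chosen with
\begin{enumerate}
\item $2$ generators if the $S_i$ are pairwise non-isomorphic,
\item $d+1$ generators if all $S_i$ are alternating,
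\item at most $Cd$ generators in general, where $C$ is an absolute constant.
\end{enumerate}
For no $d\geq2$ can $d+1$ be replaced by $d$ in \textup{(2)}.
\end{theorem}

For example, every countable residually finite torsion group embeds in a $2$-generated residually finite torsion group with profinite completion $\prod_{n\geq5}\Alt(n)$. We do not know whether $d+1$ generators suffice in (3). Part (1) and the above obstruction also determine the classes that can take the place of $\mathcal{FS}$.

\begin{corollary}
Let $\mathcal{C}\subseteq\mathcal{FS}$. If each alternating group embeds in a member of $\mathcal{C}$, then every countable residually finite torsion group embeds in a $2$-generated torsion group that is residually $\mathcal{C}$. Otherwise every finitely generated torsion group that is residually $\mathcal{C}$ is finite.
\end{corollary}

Let us describe the proof. It is enough to find a dense finitely generated subgroup of $P$ whose image in $P/\bigoplus_iS_i$ is a torsion group without non-trivial finite quotients. As in~\cite{Sch}, we start from actions of a torsion group and add generators with small support. The main difficulty is that a simple group $S$ may occur about $\abs{S}^{d-1}$ times in $P$, so that one torsion group has to act in very many ways. For permutation actions this is arranged in Section~\ref{sec:towers}, and for linear actions in Section~\ref{sec:classical}. In both places we make elements torsion while keeping a numerical invariant large, a strategy that we take from~\cite{Osin,SP,LO}. Unwanted finite quotients are removed in Section~\ref{sec:removing} by a variant of the telescopes of~\cite{KStel}, built from alternating full groups as in~\cite{Nek}. The use of several copies of one group follows the gluing of frames in~\cite{KN}, and the reduction of the number of generators adapts an idea of B.~H.~Neumann and H.~Neumann~\cite{NN}.

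\subsection*{Conventions}
``Almost all'' means ``all but finitely many'', and limits over an infinite index set are taken along the cofinite filter. A group is \emph{without finite quotients} if all its finite quotients are trivial. Borrowing a term from~\cite{KStel}, we call the image of a subgroup $\Delta\leq\prod_iK_i$ in $\prod_iK_i/\bigoplus_iK_i$ the \emph{head} of $\Delta$. We use the classification of finite simple groups, the fact that these groups are $2$-generated, and the following result.

\begin{theorem}[Haxell~\cite{Hax}]\label{thm:haxell}
If the vertices of a finite graph of maximal degree at most $\delta\geq1$ are partitioned into classes of size at least $2\delta$, then one can choose a vertex in each class so that no two chosen vertices are adjacent.
\end{theorem}

\section{Constructing many actions}\label{sec:towers}

Throughout this section $F$ is a free group with a basis $\Sigma$ of cardinality $r\geq3$.

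\begin{definition}
Let $Y$ be an $H$-set and let $K$ be a group. A \emph{cocycle} is a map $c\colon H\times Y\to K$ with $c(gh,y)=c(g,hy)c(h,y)$, or equivalently a lift of $H\to\Sym(Y)$ to $K\wr\Sym(Y)$. For $H=F$ we call $c$ \emph{$k$-flat} if $c(g,y)=1$ whenever $gy=y$ and $g$ has length at most $k$.
\end{definition}

Our aim is the following result.

\begin{proposition}\label{prop:tower}
There is an inverse system $X_0\leftarrow X_1\leftarrow\cdots$ of finite transitive $F$-sets with $\abs{X_0}=1$ and $\abs{X_k}\to\infty$ such that
\begin{enumerate}
\item every element of $F$ acts with finite order on $\varprojlim X_k$,
\item for all $k\geq1$ and $K=\Alt(n)$ with $n\geq5$, there are at least $\abs{K}^{(r-1)\abs{X_k}}$ cocycles $F\times X_k\to K$ that are $k$-flat.
\end{enumerate}
\end{proposition}

\subsection{Counting cocycles}

For a finitely generated group $H$, let $\beta(H)$ be the largest real number $\beta$ such that there are at least $\abs{K}^{(\beta+1)\abs{Y}}$ cocycles $H\times Y\to K$ for every finite $H$-set $Y$ and every $K=\Alt(n)$ with $n\geq5$. For $Y=H/L$ there are exactly $\abs{\Hom(L,K)}\cdot\abs{K}^{\abs{Y}-1}$ cocycles. The condition therefore says that
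\[
\abs{\Hom(L,K)}\geq\abs{K}^{1+\beta[H:L]}
\]
for all subgroups $L$ of finite index. It follows that $\beta(L)\geq[H:L]\beta(H)$, that $\beta(H\ast C)\geq\beta(H)$ for every finite group $C$, and that $\beta(H)$ does not change if $H$ is replaced by its largest residually finite quotient. Finite groups have $\beta<0$, and a free group of rank $s$ has $\beta=s-1$.

\begin{lemma}\label{lem:attach}
Let $u\in H$ and let $H'=\langle H,\kappa_1,\ldots,\kappa_4\mid\kappa_i^2=1,\ u=\kappa_1\kappa_2\kappa_3\kappa_4\rangle$. Then $\beta(H')\geq\beta(H)$.
\end{lemma}
\begin{proof}
Let $Y$ be a finite $H'$-set and let $K=\Alt(n)$ with $n\geq5$. We show that every lift of the action of $H$ extends to $H'$. Put $J=\langle\kappa_1,\ldots,\kappa_4\mid\kappa_i^2\rangle$ and $\kappa=\kappa_1\kappa_2\kappa_3\kappa_4$. We have to lift the action of $J$ so that $\kappa$ is mapped to the given lift of $u$. Two lifts of a permutation are conjugate under $K^Y$ if their corresponding cycle products are conjugate in $K$. So it suffices to find a lift for which the cycle products of $\kappa$ lie in prescribed conjugacy classes, and for this we may assume that $Y=J/L$.

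Regard $J$ as the fundamental group of a disc with four cone points of order $2$ and boundary $\kappa$. Let the cover associated to $L$ have genus $g$, $t$ cone points, and $b$ boundary components. The latter correspond to the cycles of $\kappa$, and
\[
L=\Big\langle a_i,b_i,x_j,z_l\ \Big|\ x_j^2,\ \prod_{i=1}^g[a_i,b_i]\prod_{j=1}^tx_j\prod_{l=1}^bz_l\Big\rangle .
\]
We need a homomorphism $L\to K$ with prescribed values on the $z_l$. From $2-2g-b-t/2=-\abs{Y}$ and $b\leq\abs{Y}$ we get $g\geq1$ or $t\geq4$. In the first case we use that every element of $K$ is a commutator~\cite{Ore}. In the second case we use that every $x\in K$ is a product of four elements of $K$ of order at most $2$. Indeed, $x=yy'$ with $y,y'\in\Sym(n)$ of order at most $2$. If $y$ and $y'$ are odd, pick $2$-cycles $\tau$ of $y$ and $\tau'$ of $y'$ and write $x=(y\tau)(\tau\tau')(\tau'y')$. The middle factor has order at most $2$ or is a $3$-cycle, which is a product of two involutions of $K$.
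\end{proof}

\subsection{Free products}

An element of $H\ast C$ is \emph{hyperbolic} if it is not conjugate into a factor.

\begin{lemma}\label{lem:free}
Let $H$ be finitely generated and residually finite with $\beta(H)>0$, let $C$ be finite, and let $\lambda<1$. Given finitely many hyperbolic elements of $G=H\ast C$, there are subgroups $M\trianglelefteq L\leq G$ such that $[G:L]<\infty$, the group $L/M$ is residually finite, $\beta(L/M)\geq\lambda[G:L]\beta(G)$, and every conjugate of each given element has a positive power in $M$.
\end{lemma}
\begin{proof}
We may assume that $C\neq1$. The group $G$ is residually finite~\cite{Gru}. Moreover $\langle\gamma\rangle$ is closed in the profinite topology if $\gamma$ is hyperbolic. To see this, let $\gamma$ be cyclically reduced and let $x\notin\langle\gamma\rangle$. If a finite quotient $Q$ of $H$ separates $1$ and the $H$-syllables of $x$ and $\gamma^{\pm1}$, then the image of $x$ in $Q\ast C$ is not a power of the image of $\gamma$. Cyclic subgroups of the virtually free group $Q\ast C$ are closed by~\cite{MHall}.

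\emph{Step 1: separating axes.} The group $G$ acts freely and transitively on the edges of its Bass--Serre tree. Let $\mathcal{L}$ be the set of all translates of the axes of the given elements. Each edge lies on finitely many lines of $\mathcal{L}$. Since $H$ is infinite, we can add two elements of the form $hc$ to our list so that each edge lies on at least two lines. Distinct lines $\ell,\ell'\in\mathcal{L}$ do not share a ray. Otherwise, for a suitable translation $\gamma$ along $\ell$, the lines $\gamma^n\ell'$ with $n\geq0$ would have a common edge, and a positive power of $\gamma$ would preserve $\ell'$. So each $\ell\in\mathcal{L}$ has two edges $e,f$ that lie together on no other line of $\mathcal{L}$.

If we identify the set of edges with $G$, then each line of $\mathcal{L}$ is a finite union of cosets of a closed cyclic subgroup. As there are finitely many orbits of lines, there is a normal subgroup $G_1\leq G$ of finite index such that for all $\ell\in\mathcal{L}$
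\begin{enumerate}[label=(\roman*)]
\item an element of $G_1$ that maps some edge of $\ell$ into $\ell$ is a translation along $\ell$,
\item $\ell$ has edges $e,f$ such that no other line through $e$ contains an edge of $G_1f$.
\end{enumerate}
Join presentation complexes of $H$ and $C$ by an arc, and let $\mathcal{X}_1$ be the cover of this space associated to $G_1$. The $G_1$-orbits in $\mathcal{L}$ give finitely many loops in $\mathcal{X}_1$, say $s$, which represent generators of the line stabilizers. By (i), each of these loops traverses each arc at most once. By (ii), each loop $p$ contains two arcs $e_p,f_p$ that are not both traversed by any other loop. Some other loop does traverse $e_p$, because distinct lines through an edge lie in distinct $G_1$-orbits by (i). In particular $\mathcal{X}_1$ stays connected when $e_p$ and $f_p$ are removed.

\emph{Step 2: a finite cover.} Fix a large $N$. Let $\mathcal{X}_2\to\mathcal{X}_1$ be a finite regular cover, with fundamental group $G_2$, in whose deck group all $s$ loops have order at least $N$. By an \emph{elevation} of a loop we mean a closed lift of a minimal power, up to the choice of base point. Our loops have at most $s[G_1:G_2]/N$ elevations to $\mathcal{X}_2$. For each elevation $\tilde p$ of a loop $p$, choose a lift of $e_p$ on $\tilde p$. Cut this lift at its midpoint and insert, in series, four copies of $\mathcal{X}_1$ that are cut open at the midpoint of $e_p$. If an arc is chosen several times, insert the quadruples one after another. We obtain a connected cover $\mathcal{X}'$ of $\mathcal{X}_1$ whose fundamental group $L$ satisfies
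\[
[G:L]\leq(1+4s/N)[G:G_2].
\]

An elevation that enters an inserted copy runs once around the underlying loop and leaves the copy on the other side. Hence an elevation to $\mathcal{X}'$ either stays in one copy, or is an elevation to $\mathcal{X}_2$ with some detours. Of those of the second kind, only $\tilde p$ traverses the arc $f_p$ in a copy that was inserted for $\tilde p$, and it does so once.

\emph{Step 3: a quotient.} In each inserted copy collapse the complement of $f_p$ to a point. This complement is connected, so we obtain an epimorphism from $L$ onto the free product of $G_2$ with a free group that has one generator $\kappa$ for each copy. Up to conjugation, elevations of the first kind are mapped to $1$ or to some $\kappa^{\pm1}$. With suitable orientations, $\tilde p$ is mapped to $u^{-1}\kappa_1\kappa_2\kappa_3\kappa_4$, where $u\in G_2$ and the $\kappa_i$ belong to the four copies inserted for $\tilde p$. Factor out these elements and all $\kappa^2$, and let $L/M$ be the largest residually finite quotient of the resulting group. All elevations have finite order in $L/M$, which gives the assertion on powers. Repeated use of Lemma~\ref{lem:attach} shows that $\beta(L/M)\geq\beta(G_2)\geq[G:G_2]\beta(G)$. This is at least $\lambda[G:L]\beta(G)$ if $N$ is large.
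\end{proof}

\subsection{Closing trajectories}

We identify an $F$-set with its Schreier graph with respect to $\Sigma$. For $w\in F\setminus\{1\}$, each $\langle w\rangle$-orbit determines a path that spells $w$ repeatedly. We call this path a \emph{$w$-trajectory} and the size of the orbit its \emph{period}. A trajectory is either closed or infinite in both directions.

\begin{definition}
A \emph{model} $(\Omega,H)$ consists of a transitive $F$-set $\Omega$ and a finitely generated residually finite group $H$ that acts freely on the right of $\Omega$, commutes with $F$, and has a finite quotient $X=\Omega/H$, called the \emph{base}. It is equipped with an $H$-invariant set of \emph{bad} edges that spans a subgraph with finite components. The other edges are \emph{good}. The model is \emph{rich} if $\beta(H)>(r-2)\abs{X}$. It is \emph{adapted} to a pair $(w,E)$, where $E\in\N$, if the period of every $w$-trajectory divides $2E$, and divides $E$ whenever the trajectory contains a good edge.
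\end{definition}

If $L\leq H$ has finite index and $L/M$ is a residually finite quotient, then $(\Omega/M,L/M)$ is a model, with the images of the bad edges. It is adapted to all pairs to which $(\Omega,H)$ is adapted, and its base maps onto $X$.

\begin{lemma}\label{lem:step}
Let $(\Omega,H)$ be a rich model with base $X$ that is adapted to $(w_1,E_1),\ldots,(w_k,E_k)$, where $\Sigma\subseteq\{w_1,\ldots,w_k\}$. For every $w\in F\setminus\{1\}$ there is a rich model whose base maps onto $X$ and which is adapted to these pairs and to some pair $(w,E)$.
\end{lemma}
\begin{proof}
In a model there are only finitely many orbits of $w$-trajectories, so a suitable $E$ exists as soon as all of them are closed. We may thus assume that $\Omega$ has infinite $w$-trajectories. Let $R$ bound the diameters of the bad components and the lengths of all closed trajectories of $w_1,\ldots,w_k,w$.

\emph{Step 1: choosing edges.} The stabilizer in $H$ of an infinite $w$-trajectory $p$ is an infinite cyclic group $\langle g\rangle$. Call an edge \emph{odd} for $p$ if $p$ traverses it an odd number of times. We claim that $p$ has a good odd edge. The image of $p$ in $\Omega/\langle g\rangle$ is a closed path with monodromy $g$. Modulo $2$ it is a sum of circuits that consist of images of odd edges. One of these circuits has an odd power of $g$ as its monodromy. It lifts to an infinite connected set of odd edges, and these cannot all be bad.

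Let $H_1\leq H$ be normal of finite index and let $X_1=\Omega/H_1$. Consider the images in $X_1$ of all pairs $(p,e)$, where $p$ is an infinite $w$-trajectory and $e$ is a good odd edge for $p$. Join two such pairs if their edges have distance at most $5R$. An edge lies on at most $\abs{w}$ trajectories of $w$, so the degrees in this graph are bounded by some $\delta$ that does not depend on $H_1$. Choose $H_1$ so that all the above elements $g$ have order at least $2\delta$ in $H/H_1$, and so that the non-trivial elements of $H_1$ move every vertex by more than $5R+2$. Then each trajectory that occurs in a pair occurs in at least $2\delta$ pairs. Theorem~\ref{thm:haxell} gives a set $\Pi$ of edges of $X_1$ whose preimage $\widetilde{\Pi}$ in $\Omega$ consists of good edges at mutual distances greater than $5R$, and contains an odd edge for every infinite $w$-trajectory.

\emph{Step 2: a branched model.} Write $\Omega=X_1\times H_1$, so that an edge $e$ from $x$ to $y$ lifts to the edges from $(x,h)$ to $(y,\eta_eh)$ for some $\eta_e\in H_1$. Let $C$ be the elementary abelian $2$-group with basis $(\tau_e)_{e\in\Pi}$ and let $G=H_1\ast C$. Define an $F$-set $\Omega'=X_1\times G$ by the same rule, with $\eta_e\tau_e$ in place of $\eta_e$ for $e\in\Pi$. It covers $\Omega$ by means of the retraction $G\to H_1$. If $\tilde e\in\widetilde{\Pi}$ is the lift of $e$ that starts at $(x,h)$, put $\tau_{\tilde e}=h^{-1}\tau_eh$. A path in $\Omega$ from $(x,1)$ to $(y,h)$ then lifts to a path in $\Omega'$ from $(x,1)$ to $(y,h\nu)$, where $\nu$ is a product with one factor $\tau_{\tilde e}$ for each traversal of an edge $\tilde e\in\widetilde{\Pi}$.

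Each edge of $\widetilde{\Pi}$ lies on a closed trajectory of an element of $\Sigma$. This is a circuit containing no other edge of $\widetilde{\Pi}$. So $\Omega\setminus\widetilde{\Pi}$ is connected. The component of $\Omega'$ that contains $X_1\times H_1$ is therefore invariant under $H_1$ and all $\tau_e$, which shows that $\Omega'$ is transitive.

Add the $R$-neighbourhood of $\widetilde{\Pi}$ to the bad subgraph of $\Omega$. Each component of the result is finite and contains at most one edge of $\widetilde{\Pi}$. Its preimage in $\Omega'$ thus has finite components, and we declare the edges of this preimage to be bad. A $w_j$-trajectory that avoids $\widetilde{\Pi}$ lifts with unchanged period. Any other $w_j$-trajectory has period dividing $E_j$ and meets only one edge of $\widetilde{\Pi}$, so its lifts have period dividing $2E_j$, and all their edges are bad. Hence $(\Omega',G)$ is adapted to all $(w_j,E_j)$. It is rich because $\beta(G)\geq\beta(H_1)\geq[H:H_1]\beta(H)$.

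\emph{Step 3: closing the $w$-trajectories.} For $x\in X_1$ let $t$ be the size of $\langle w\rangle x$, and define $\gamma_x\in G$ by $w^t(x,1)=(x,\gamma_x)$ in $\Omega'$. Let $p$ be the $w$-trajectory of $(x,1)$ in $\Omega$. If $p$ is closed, it meets at most one edge of $\widetilde{\Pi}$, and $\gamma_x$ has finite order. Otherwise $\gamma_x=g\nu$, where $g$ generates the stabilizer of $p$ in $H_1$ and $\nu$ lies in the kernel $N$ of $G\to H_1$. Let $\tilde e\in\widetilde{\Pi}$ be odd for $p$. Since $N$ is the free product of the $H_1$-conjugates of $C$, there is a homomorphism $\theta\colon\langle g\rangle N\to\Z/2\Z$ such that $\theta(g)=0$, and $\theta(\tau_{\tilde f})=1$ exactly if $\tilde f\in\tilde e\langle g\rangle$. We have $\theta(\gamma_x)=1$ by oddness. If $\gamma_x$ were conjugate into $H_1$, it would be conjugate to $g$ under $N$, and then $\theta(\gamma_x)=0$. As $\gamma_x$ has infinite order, it is hyperbolic.

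Apply Lemma~\ref{lem:free} to the hyperbolic $\gamma_x$. All $w$-trajectories in the model $(\Omega'/M,L/M)$ are closed, and this model is rich if $\lambda$ is close to $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tower}]
Let each $s\in\Sigma$ act on $X=\Z/(r+1)\Z$ by adding $1$, and attach a disc along each of the $r$ resulting circuits. The fundamental group $H$ of this complex is free of rank $r(r-1)$, so $\beta(H)>(r-2)(r+1)$. The universal cover therefore gives a rich model without bad edges that is adapted to $(s,r+1)$ for all $s\in\Sigma$.

Enumerate $F\setminus\{1\}$ and apply Lemma~\ref{lem:step} to one element after another. After the $k$-th step, replace the group of the model by a proper subgroup of finite index whose non-trivial elements move each vertex by more than $k$. Let $(\Omega_k,H_k)$ be the resulting rich model and $X_k$ its base. Each $w\neq1$ has an $E$ such that $w^{2E}$ acts trivially on almost all $X_k$, which proves (1).

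Write $\Omega_k=X_k\times H_k$, so that the action of $F$ is given by a $k$-flat cocycle $\eta\colon F\times X_k\to H_k$. Fix $x_0\in X_k$. A homomorphism $\varphi\colon H_k\to K$ and a map $u\colon X_k\to K$ with $u(x_0)=1$ define the $k$-flat cocycle $(g,x)\mapsto u(gx)\varphi(\eta(g,x))u(x)^{-1}$. As $\Omega_k$ is transitive, this cocycle determines $\varphi$ and $u$. We obtain at least $\abs{K}^{\beta(H_k)+\abs{X_k}}$ cocycles, and (2) follows.
\end{proof}

\section{Removing finite quotients}\label{sec:removing}

In this section we fix a system $(X_k)$ as in Proposition~\ref{prop:tower} and a number $m\geq9$. Let $\Lambda$ be the torsion group induced by $F$ on $X=\varprojlim X_k$. The group $F\times\Sym(m)$ acts on the Cantor set $Z=X\times\{1,\ldots,m\}$ and on $Z_k=X_k\times\{1,\ldots,m\}$. The fibres of $Z\to Z_k$ are called \emph{$k$-cylinders}, and the $0$-cylinders are called \emph{sheets}. We give each $k$-cylinder the measure $1/\abs{X_k}$.

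Let $W_k$ be the group of homeomorphisms of $Z$ that agree on each $k$-cylinder with an element of $F\times\Sym(m)$. Then $W_k\cong\Lambda_k\wr\Sym(Z_k)$ for a section $\Lambda_k$ of $\Lambda$. Hence $W=\bigcup_kW_k$ is a countable torsion group, and it preserves the measure. Put $A_k=[W_k,W_k]$.

A \emph{$k$-chart} is the restriction of an element of $F\times\Sym(m)$ to one fixed $k$-cylinder. Charts $f_1,\ldots,f_s$ with distinct images define a \emph{standard} copy of $\Sym(s)$ of level $k$, in which $\pi$ acts as $f_{\pi(a)}f_a^{-1}$ on the image of $f_a$ and trivially elsewhere. From the wreath product decomposition we see that $A_k$ is generated by the standard $3$-cycles of level $k$, and hence by copies of $\Alt(Z_k)$. We also see that $A_0$ is generated by $\Alt(m)$ and the elements $s^\flat=(s,s^{-1},1,\ldots,1)\in\Lambda^m$ with $s\in\Sigma$.

\begin{lemma}\label{lem:levels}
Let $k<l$. If the three cylinders moved by a standard $3$-cycle $\pi$ of level $l$ lie in distinct $k$-cylinders, then $\langle A_k,\pi\rangle=A_l$.
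\end{lemma}
\begin{proof}
The group $W_k$ is transitive on the triples of $l$-charts with images in distinct $k$-cylinders. So is $A_k$, since an element of $W_k$ can be corrected on two further $k$-cylinders. Thus $\langle A_k,\pi\rangle$ contains the $3$-cycles of all such triples. An arbitrary standard $3$-cycle $(f_1,f_2,f_3)$ of level $l$ lies in the group generated by the three cycles $(f_a,f_4,f_5)$, where $f_4$ and $f_5$ have their images in two further $k$-cylinders.
\end{proof}

\begin{proposition}\label{prop:telescope}
Let $\Psi=A_0\ast\Alt(5)$. There are homomorphisms $\psi_j\colon\Psi\to W$, $j\geq0$, which restrict to the identity on $A_0$, such that $\psi_j(\Alt(5))$ is supported on the first six sheets and the head $A$ of the image of $(\psi_j)_j\colon\Psi\to\prod_jW$ is a torsion group without finite quotients.
\end{proposition}
\begin{proof}
Let $v_0,v_1,\ldots$ be the words over $A_0\cup\Alt(5)$. We construct numbers $0=k_0<k_1<\cdots$, finite sets $1\in T_0\subseteq T_1\subseteq\cdots\subseteq W$, and standard embeddings $\varphi_j\colon\Alt(5)\to A_{k_{j+1}}$ with disjoint supports. The map $\psi_j$ is given by $\psi_j(b)=\varphi_0(b)\cdots\varphi_{j-1}(b)$ for $b\in\Alt(5)$.

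Suppose that $k_j$ and $\psi_j$ are defined. Let $N_j$ be the order of $\psi_j(v_j)$, and let $T_j$ contain the $\psi_j$-images of all initial subwords of $v_j^{N_j}$. We choose $k_{j+1}$ and the $k_{j+1}$-cylinders $C_1,\ldots,C_5$ permuted by $\varphi_j$ so that the following hold.
\begin{enumerate}[label=(\roman*)]
\item The $C_a$ lie in five distinct $k_j$-cylinders, whose union is denoted by $O_j$. The set $O_0$ consists of the sheets $2,\ldots,6$, and $O_j$ lies in sheet $1$ if $j\geq1$.
\item For $t,t'\in T_j$ we have $tC_a\cap t'C_b=\emptyset$, unless $a=b$ and $t=t'$ on $C_a$.
\item For $l<j$ the $C_a$ are disjoint from $O_l\cup T_l^{-1}T_l\supp\varphi_l$.
\item $5(\abs{T_j}^2+1)\leq2^{-j-2}\abs{X_{k_{j+1}}}$.
\end{enumerate}
Let us check that this is possible. For $j\geq1$ the earlier instances of (iv) show that (iii) excludes a clopen subset of sheet $1$ of measure at most $1/2$. Its complement meets at least five $k_j$-cylinders. By Baire's theorem, the points $\xi$ for which every element of $W$ fixing $\xi$ fixes a neighbourhood of $\xi$ form a comeagre set. For every $j\geq0$ we can therefore pick five such points in distinct $W$-orbits and in the positions required by (i) and (iii). All sufficiently small cylinders around them satisfy (i)--(iv).

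For $J>j$ the element $\psi_J(v_j^{N_j})$ is a product of elements $t\varphi_l(b)t^{-1}$ with $t\in T_j$ and $j\leq l<J$. By (iii), factors with different $l$ have disjoint supports. By (ii), the factors with a fixed $l$ generate a group that embeds in $\Sym(5\abs{T_j})$. So the order of $\psi_J(v_j)$ divides $N_j\cdot(5\abs{T_j})!$ for all $J>j$, and $A$ is torsion.

Let $\chi_j(b)$ be the class of the sequence $(\varphi_j(b)\cdots\varphi_{J-1}(b))_J$, and identify elements of $W$ with constant sequences. We claim that $A$ contains $A_{k_j}$ and $\chi_j(\Alt(5))$ for all $j$. This is clear for $j=0$. Assume it for $j$, and choose $\alpha\in A_{k_j}$ that is the identity on $O_j$ and maps the part of sheet $1$ outside $O_j$ into sheet $7$. By (i) and (iii),
\[
[\chi_j(b),\alpha\chi_j(b')\alpha^{-1}]=\varphi_j([b,b']).
\]
Thus $A$ contains $\varphi_j(\Alt(5))$ and $\chi_{j+1}(\Alt(5))$, and it contains $A_{k_{j+1}}$ by Lemma~\ref{lem:levels}.

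A homomorphism from $A$ to a finite group kills $A_k$ for large $k$, because $A_k$ is generated by copies of $\Alt(Z_k)$. It therefore kills all $A_k$. The perfect group $\chi_1(\Alt(5))$ commutes with one of its $A_0$-conjugates, so it is killed too. These groups generate $A$.
\end{proof}

\begin{notation}\label{not:finite}
Let $\Theta$ be the generating set of $\Psi$ that consists of $\Alt(m)$, the elements $s^\flat$, and $\Alt(5)$. For $k\geq1$ choose $j(k)$, tending to infinity so slowly that for each $\theta\in\Theta$ the map $\psi_{j(k)}(\theta)$ agrees on each $k$-cylinder $z$ with an element of $F\times\Sym(m)$ whose first component $f(\theta,z)$ has length at most $\sqrt{k}$. We take $f(\theta,z)=1$ for $\theta\in\Alt(m)$, and also for $\theta\in\Alt(5)$ outside the first six sheets. For $\theta=s^\flat$ we take the obvious values $s,s^{-1},1$. Through $\psi_{j(k)}$ the group $\Psi$ acts transitively on $Z_k$.
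\end{notation}

\section{Extending actions to simple groups}

By~\cite{Sch} and~\cite[Theorem 1.1]{KSbranch}, every countable residually finite torsion group embeds in a finitely generated perfect residually finite torsion group. From now on we fix a group $G$ of the latter kind and write $d(G)$ for its minimal number of generators.

We treat alternating and classical groups together. A \emph{space} $V$ is a finite set, or a finite vector space that carries either no form or a non-degenerate symplectic, hermitian, or quadratic form. The symbol $\oplus$ denotes a disjoint union, a direct sum, or an orthogonal sum, respectively. The dimension of a set is its cardinality, and projections onto subsets are taken in the permutation module. Let $S(V)$ be the commutator subgroup of $\Aut(V)$. It is quasisimple if $\dim V\geq10$. In a product of growing rank, almost all factors are central quotients of groups $S(V)$, and $\dim V\to\infty$.

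A space is \emph{split} if it is a sum of hyperbolic planes or, in the absence of a form, has even dimension. Every space $V$ has split summands of all even dimensions up to $\dim V-2$, and is a summand of a split space of dimension $2\dim V$.

\begin{lemma}\label{lem:overlap}
If $V=V_0\oplus V_1\oplus V_2$ and $\dim V_0\geq10$, then $S(V_0\oplus V_1)$ and $S(V_0\oplus V_2)$ generate $S(V)$.
\end{lemma}
\begin{proof}
Without a form this follows by considering $3$-cycles or elementary matrices. Otherwise let $e,f$ be a hyperbolic pair in $V_0$. The stabilizers of $\langle e\rangle$ and $\langle f\rangle$ are opposite parabolic subgroups, so their unipotent radicals $N_e$ and $N_f$ generate $S(V)$. Mapping $u\in N_e$ to the component of $uf$ in $\langle e,f\rangle^\perp$ defines a homomorphism whose kernel lies in $S(V_0)$. For $s=1,2$ it maps $N_e\cap S(V_0\oplus V_s)$ onto $\langle e,f\rangle^\perp\cap(V_0\oplus V_s)$. Hence these two subgroups generate $N_e$, and the same argument applies to $N_f$.
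\end{proof}

Consider an infinite family of spaces $(V^{(i)})_{i\in I}$. We suppress the index $i$ when we work in one coordinate. Suppose that each space is decomposed as $V=V_0\oplus\bigoplus_zU_z$, where $\dim V_0\geq10$ and the \emph{blocks} $U_z$ are split, of dimension at least $10\dim V_0$, and of dimension tending to infinity. Suppose also that four blocks $U_1,\ldots,U_4$ are marked, and let $e_1,\ldots,e_4$ be the projections onto them.

\begin{definition}
A finitely generated group $\Delta\leq\prod_i\Aut(V^{(i)})$ is \emph{admissible} if the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item The head of $\Delta$ is a torsion group without finite quotients.
\item In each coordinate, $\Delta$ fixes $V_0$ pointwise and preserves $\bigoplus_zU_z$, and any block can be mapped to any other by an element of $\Delta$ that permutes the blocks.
\item For each $\delta\in\Delta$ and almost all $i$ we have $e_s\delta e_t=0$, unless $s=t$ and $\delta e_s=e_s\delta=e_s$.
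\end{enumerate}
\end{definition}

To an admissible group we add four subgroups $R_1,\ldots,R_4$ of $\prod_i\Aut(V^{(i)})$. Every finite simple group that contains a sufficiently large alternating group is generated by two copies of $\Alt(5)$, see~\cite[Section 3]{KN}. For almost all $i$ the group $S(U_1)$ is therefore generated by two homomorphic images of $\SL_2(5)$. We keep the first one on $U_1$ and move the second one to $U_2$ by an element as in (A2). This defines quotients $R_1$ and $R_2$ of $\SL_2(5)$.

The group $R_3\cong G$ acts on $U_3$ by permuting $2$-dimensional summands through finite quotients of $G$. We choose these quotients so that each non-trivial element acts non-trivially for almost all $i$. Finally, $R_4\cong\Alt(6)$ permutes $V_0$ and five summands of $U_4$ that are isomorphic to $V_0$. Let $R_4^0\cong\Alt(5)$ be the stabilizer of $V_0$ in $R_4$, and let $h\in R_4$ be a $3$-cycle that moves $V_0$.

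\begin{proposition}\label{prop:extend}
If $\Delta$ is admissible, then the head of $\Delta^+\defeq\langle\Delta,R_1,\ldots,R_4\rangle$ is a torsion group without finite quotients, and $\Delta^+$ projects onto $S(V^{(i)})$ for almost all $i$.
\end{proposition}
\begin{proof}
By (A1), each element of the head has a power that is a product of conjugates $\delta x\delta^{-1}$, with $x\in R_1\cup\cdots\cup R_4$ and $\delta$ in a finite set $T\subseteq\Delta$. Apply (A3) to $T^{-1}T$. For almost all $i$, any two projections $\delta e_s\delta^{-1}$ and $\delta'e_t\delta'^{-1}$ annihilate each other, unless $s=t$, the projections are equal, and $\delta=\delta'$ on $U_s$. So our product is the image of an element of
\[
\SL_2(5)^{2\abs{T}}\times G^{\abs{T}}\times\Sym(5\abs{T}+1)
\]
under a homomorphism defined on a subgroup. Its $G$-components are subproducts of the given elements of $R_3$, and there are finitely many of these. Its order is thus bounded independently of $i$, and the head is torsion.

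Let $R$ be one of the perfect groups $R_1,R_2,R_3,R_4^0$, and let $\delta_1,\ldots,\delta_n$ generate $\Delta$. In almost every coordinate, each $\delta_j$ either centralizes $R$ or moves the block supporting $R$ off itself, and by (A2) the latter happens for some $j$. Hence all left-normed commutators
\[
[x_0,\delta_1x_1\delta_1^{-1},\ldots,\delta_nx_n\delta_n^{-1}],\qquad x_j\in R,
\]
are trivial in the head. In a finite quotient of the head the image of $\Delta$ is trivial. So the image of $R$ is nilpotent, and hence trivial. As $R_4$ is simple, the whole quotient is trivial.

In particular the head is perfect. Being finitely generated, $\Delta^+$ projects into $S(V)$ for almost all $i$. The image contains $S(U_1)$ by the choice of $R_1$ and $R_2$, and thus all $S(U_z)$. Lemma~\ref{lem:overlap}, applied to $U_4$ and $hU_4$, shows that it contains $S(V_0\oplus U_4)$. By (A2) it contains all $S(V_0\oplus U_z)$, and these generate $S(V)$ by the same lemma.
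\end{proof}

Call two generating tuples of groups \emph{equivalent} if an isomorphism maps one to the other. By~\cite{PHall}, elements $y_1,\ldots,y_D$ of a product of non-abelian finite simple groups generate a dense subgroup if and only if their coordinate tuples generate the factors and are pairwise inequivalent. In particular, $S$ occurs at most $\abs{S}^d/\abs{\Aut(S)}\leq\abs{S}^{d-1}$ times in a topologically $d$-generated product.

\begin{lemma}\label{lem:frame}
Let $P=\prod_iS_i$ be topologically $D$-generated and let $y_1,\ldots,y_D\in P$. Suppose that the head of $\langle y_1,\ldots,y_D\rangle$ is a torsion group without finite quotients. Suppose also that, outside a finite set of indices, the coordinate tuples generate the factors and are pairwise inequivalent. Then $\Gamma=\langle y_1,\ldots,y_D\rangle\cdot\bigoplus_iS_i$ is a $D$-generated torsion frame in $P$.
\end{lemma}
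\begin{proof}
Every element of $\Gamma$ has a power in $\bigoplus_iS_i$, so $\Gamma$ is torsion. Enlarge the finite set of indices to a union of isomorphism classes, and change the $y_j$ on it so that they generate the corresponding finite product. Then $\Gamma'=\langle y_1,\ldots,y_D\rangle$ is dense. Since $S_i$ is not a quotient of the head, some finitely supported element of $\Gamma'$ has a non-trivial $i$-th coordinate. By density, its commutator with a suitable element of $\Gamma'$ is a non-trivial element of $S_i$. Hence $S_i\leq\Gamma'$ for all $i$, and $\Gamma'=\Gamma$.

A normal subgroup $N\leq\Gamma$ of finite index contains all $S_i$ with $i>n$, for some $n$. Write $\Gamma=S_1\times\cdots\times S_n\times\Gamma_n$. The group $\Gamma_n/\bigoplus_{i>n}S_i$ is isomorphic to the head, so $\Gamma_n\leq N$. Thus $\widehat{\Gamma}=P$.
\end{proof}

\section{Embedding torsion groups in frames}

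Let $P=\prod_{i\in\N}S_i$ have growing rank. We now construct admissible groups with enough inequivalent coordinates. By Lemma~\ref{lem:frame}, we may disregard finitely many factors whenever this is convenient.

\subsection{Alternating and non-isomorphic factors}

\begin{proposition}\label{prop:alt}
Let $D\geq2$ and let $P$ be topologically $D$-generated. Suppose that each alternating group $S$ occurs at most $\abs{S}^{D-2}$ times in $P$, and that every other group occurs at most once. Then $G$ embeds in a $D$-generated torsion frame in $P$.
\end{proposition}
\begin{proof}
Put $t=3D+7+d(G)$ and $q=6t+1$. Choose a prime $m>12q$, and apply Sections~\ref{sec:towers} and~\ref{sec:removing} with $r=(D-2)m+3$.

\emph{Step 1: an admissible group.} For each isomorphism type $S$ of a factor, let $V$ be the associated space and $n=\dim V$. Choose $k=k(S)\to\infty$ with $\abs{Z_k}\leq\log n$, and write
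\[
V=V_0\oplus\bigoplus_{z\in Z_k}U_z,\qquad 10\leq\dim V_0<10+2\abs{Z_k},
\]
where the $U_z$ are copies of one split space of dimension $a$. Let $I$ be the set of pairs $(S,c)$, where $c\colon F\times X_k\to\Alt(a)$ is any $k$-flat cocycle if $S$ is alternating, and $c$ is trivial otherwise. In the coordinate $(S,c)$ let $\theta\in\Theta$ fix $V_0$ and map $U_z$ to $U_{\theta z}$ by $c(f(\theta,z),x)$. Here $x$ is the first component of $z$, and $f$ is as in Notation~\ref{not:finite}. Let $\Delta$ be the group generated by these elements.

By flatness, a word over $\Theta$ of length at most $\sqrt{k}$ that fixes $z$ acts trivially on $U_z$. So the head of $\Delta$ is a quotient of $A$, which gives (A1). Condition (A2) is clear. We mark four points in the first sheet of $Z_k$ whose mutual distances in the Schreier graph of $\Theta$ tend to infinity. Then (A3) holds as well.

\emph{Step 2: the head of $\Delta^+$ is $D$-generated.} We compute in the head, and we also use the word ``sheet'' for the sum of the blocks over a sheet. Partition $\Sigma$ into a set $\Sigma_0$ of size $3D-3$ and sets $\Sigma_3,\ldots,\Sigma_D$ of size $m-3$. Let $T$ be generated by $\Alt(6)\leq\Alt(m)$, the elements $s^\flat$ with $s\in\Sigma_0$, the free factor $\Alt(5)$ of $\Psi$, and $R_1,R_2,R_3,R_4^0$. The first two of these generate the commutator subgroup of a wreath product with $\Sym(6)$, which is perfect. So $T$ is perfect. It is supported on the first six sheets and has $t$ generators $x_1,\ldots,x_t$.

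Let $T_j$ be the $\Alt(m)$-conjugate of $T$ obtained by moving the sheets $1,\ldots,6$ in order to $6j-4,\ldots,6j+1$. Let $g$ be the product over $j=1,\ldots,t$ of the copy of $x_j$ in $T_j$. Thus $g$ is supported on the sheets $2,\ldots,q$, while $h$ is supported on $V_0$ and sheet $1$. Put
\[
y_1=(1,2,\ldots,m),\qquad y_2=(3q,4q,5q)\,gh.
\]
For $3\leq l\leq D$ let $y_l\in\Lambda^m\cap A_0$ have the elements of $\Sigma_l$ as its first $m-3$ entries, followed by the inverse of their product and two trivial entries. We claim that $Y=\langle y_1,\ldots,y_D\rangle$ is the whole head.

With $h'=y_1^qhy_1^{-q}$ we have
\[
[y_2,y_1^qy_2y_1^{-q}]=[(3q,4q,5q),(4q,5q,6q)]\cdot[h,h'].
\]
The two factors commute, the first is a double transposition, and the second has order $3$. Hence $Y$ contains a double transposition in $\Alt(m)$. Together with $y_1$ it generates a primitive group of degree $m\geq9$, which is $\Alt(m)$ by a theorem of Jordan~\cite[Section 3.3]{DM}. So $\Alt(m)\leq Y$ and $gh\in Y$.

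Given $j,j'$, choose $\pi\in\Alt(m)$ that fixes $1$, maps the sheets of $T_{j'}$ in order to those of $T_j$, and maps the other sheets among $2,\ldots,q$ out of $\{1,\ldots,q\}$. Then $[gh,\pi gh\pi^{-1}]$ is the copy of $[x_j,x_{j'}]$ in $T_j$. Thus $T\cap Y$ contains all $[x_j,x_{j'}]$. It is normal in $T$, since $gh$ acts on $T_j$ as $x_j$ does on $T$. As $T$ is perfect, we get $T\leq Y$, and then $g,h\in Y$. Finally, if $s$ is the $b$-th entry of $y_l$ and $b\leq m-3$, then $[y_l,(b,m-1,m)]$ is conjugate to $s^\flat$ under $\Alt(m)$. This proves the claim.

\emph{Step 3: counting.} Lift $y_1,\ldots,y_D$ to $\Delta^+$. In almost all coordinates the generators of $\Delta^+$ are given by fixed words in the $y_l$, and so the $y_l$ generate $S(V)$ by Proposition~\ref{prop:extend}. Let $S=\Alt(n)$ with $n$ large. If $(S,c)$ and $(S,c')$ give equivalent tuples, then some $\pi\in\Sym(n)$ conjugates the one action of $\Theta$ to the other. This $\pi$ lies in the centralizer $\Sym(a\abs{X_k})\times\Sym(V_0)$ of $\Alt(m)$, whose second factor centralizes all of $\Theta$. Moreover the action of the elements $s^\flat$ determines the cocycle. By Proposition~\ref{prop:tower}, the number of equivalence classes is therefore at least
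\[
\frac{(a!/2)^{(r-1)\abs{X_k}}}{(a\abs{X_k})!}=\exp\Big(\Big(\frac{r-2}{m}+o(1)\Big)n\log n\Big).
\]
Here we used that $a\abs{X_k}\sim n/m$ and $\log a\sim\log n$. Since $(r-2)/m>D-2$, this exceeds $\abs{S}^{D-2}$ for large $n$.

We can thus assign pairwise inequivalent coordinates in $I$ to almost all factors of $P$. After projecting to these coordinates and factoring out the centres, Proposition~\ref{prop:extend} and Lemma~\ref{lem:frame} give a $D$-generated torsion frame that contains the image of $R_3$. Each non-trivial element of $R_3$ is non-central in almost all coordinates, so this image is isomorphic to $G$.
\end{proof}

\subsection{Classical factors}\label{sec:classical}

Take $r=3$ and $m=9$ in Notation~\ref{not:finite}. Let $B$ be the image of $\Psi$ in $\prod_k\Sym(Z_k)$ and $B_k$ its image in $\Sym(Z_k)$. Then $\abs{B_k}\to\infty$, and $B$ is a finitely generated torsion group whose head is a quotient of $A$. Let $\Phi$ and $\Phi_k$ be the free products of $D$ copies of $B$ and of $B_k$, respectively. Identifying the copies gives \emph{folding maps} $\Phi\to B$ and $\Phi_k\to B_k$. Enumerate $\Phi=\{w_1,w_2,\ldots\}$, and let $o_j$ be the order of the image of $w_j$ in $B$.

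In this subsection we count \emph{derivations}, i.e.\ maps $c$ from a group to a module with $c(gh)=c(g)+g\cdot c(h)$.

\begin{lemma}\label{lem:derivations}
For each $k$ the folding map of $\Phi_k$ factors through a finite quotient $Q=Q_k$ with the following properties.
\begin{enumerate}
\item For $j\leq k$ the order $N_j$ of $w_j$ in $Q$ is at most $\max(o_j,2^{j+1})$.
\item The group $\mathcal{Z}$ of derivations $\Phi_k\to\Z[Q]$ that vanish on $w_j^{N_j}$ for all $j\leq k$ has rank at least $(D/2-1)\abs{Q}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $B_k$ satisfies (1). Among all finite quotients that satisfy (1) and through which the folding map factors, choose $Q$ with $N_1+\cdots+N_k$ maximal. Each free factor of $\Phi_k$ embeds in $Q$, so the derivations $\Phi_k\to\Z[Q]$ form a group of rank $D(\abs{Q}-\abs{Q}/\abs{B_k})\geq D\abs{Q}/2$. Call $j\leq k$ \emph{large} if $N_j\geq2^j$. The value
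\[
c(w_j^{N_j})=(1+w_j+\cdots+w_j^{N_j-1})\,c(w_j)
\]
lies in the group of $w_j$-invariants, which has rank $\abs{Q}/N_j$. Hence the derivations that vanish on $w_j^{N_j}$ for all large $j$ form a group of rank at least $(D/2-1)\abs{Q}$.

We claim that every such derivation $c$ lies in $\mathcal{Z}$. Otherwise let $2^s$ be the largest power of $2$ that divides all $c(w_j^{N_j})$ with $j\leq k$. Consider the image of the homomorphism $g\mapsto(c(g),g)$ from $\Phi_k$ to $(\Z/2^{s+1}\Z)[Q]\rtimes Q$. In this image $w_j$ has order $N_j$ or $2N_j$. The second case occurs for some $j$, but for no large $j$. This contradicts the choice of $Q$.
\end{proof}

\begin{proposition}\label{prop:classical}
If $P$ is topologically $d$-generated and almost all its factors are classical, then $G$ embeds in a torsion frame in $P$ with at most $C_0d+d(G)$ generators, where $C_0$ is an absolute constant.
\end{proposition}
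\begin{proof}
Take $D=50d+56$ above. Let $S$ be a factor, and let the associated space $V$ have dimension $n$ over the field $\F$. Choose $k=k(S)\to\infty$ so that $Q=Q_k$ has order at most $\log n$. Write $n=4a\abs{Q}+n_0$ with $10\leq n_0<10+4\abs{Q}$, and put $M=\F[Q]^a$. For almost all $S$ we have $\mu\defeq\dim M\geq n/5$. Decompose
\[
V=V_0\oplus\big(M^2+(M^2)^\ast\big),
\]
where $\dim V_0=n_0$. If there is a form, the spaces $M^2$ and $(M^2)^\ast$ are totally singular and paired by it. Every linear automorphism of $M^2$ extends to $V$ by acting contragrediently on $(M^2)^\ast$ and trivially on $V_0$.

Under conjugation, $\End(M)$ is a free $\F[Q]$-module of dimension $\mu^2$. If all values of some $c\in\mathcal{Z}$ are divisible by a prime $p$, then $c/p\in\mathcal{Z}$. Lemma~\ref{lem:derivations} therefore gives a space of dimension at least $(D/2-1)\mu^2$ of derivations $c\colon\Phi_k\to\End(M)$ that vanish on $w_j^{N_j}$ for $j\leq k$. Each of them defines an action of $\Phi$ on $M^2$, and thus on $V$, by
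\[
w\mapsto\begin{pmatrix}w&c(w)w\\0&w\end{pmatrix}.
\]
In this action $w_j$ has order $N_j$ for all $j\leq k$.

Next we choose the blocks. Identify $B_k$ with the image of the first free factor in $Q$. Let $E_k$ be balls around $1$ in $\Phi$ whose radii tend to infinity so slowly that $32\abs{E_k}\leq\abs{B_k}$ for large $k$. Pick $z_1,\ldots,z_4\in B_k$ such that no $z_tz_s^{-1}$ with $s\neq t$ lies in the folded image of $E_k$. Join distinct $y,y'\in Q$ if $wz_sy=z_ty'$ for some $w\in E_k$ and some $s,t$. This graph has degree at most $16\abs{E_k}$. By Theorem~\ref{thm:haxell}, the cosets $B_ky$ have a set $Y$ of pairwise non-adjacent representatives. It follows that
\begin{equation}\label{eq:separated}
wz_sY\cap z_tY=\emptyset\quad\text{for all $s,t$ and all $w\in E_k$ that are non-trivial in $Q$.}
\end{equation}
For $z\in B_k$ let $U_z$ be spanned by the standard basis vectors of $M^2$ with $Q$-coordinate in $zY$ and by their dual basis vectors. These blocks are split of dimension at least $4a$, and we mark $U_{z_1},\ldots,U_{z_4}$.

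Let $e$ be the coordinate projection of $M$ associated to $\bigcup_sz_sY$. It has rank $4\mu/\abs{B_k}$. We restrict to those $c$ that vanish on the first free factor and satisfy $e\,c(w)w\,e=0$ for all $w\in E_k$. The first requirement has codimension at most $\mu^2$, since all derivations from $B_k$ to a free module are inner. The second has codimension at most $16\abs{E_k}\mu^2/\abs{B_k}^2\leq\mu^2$. We are left with a space of dimension at least $(D/2-3)\mu^2\geq(d+1)n^2$.

Let $I$ be the set of the resulting pairs $(S,c)$, and let $\Delta$ be the image of $\Phi$ in the product over $I$. Its head is torsion by Lemma~\ref{lem:derivations}(1) and is generated by $D$ quotients of $A$. This gives (A1). The first free factor permutes the blocks transitively, which gives (A2). To verify (A3), fix $w=w_j$ and let $k\geq j$ be so large that $w\in E_k$. If $w$ is trivial in $Q$, then $N_j=1$ and $w$ acts trivially on $V$. Otherwise \eqref{eq:separated} and the second requirement, applied to $w$ and $w^{-1}$, show that $e_swe_t=0$ for all $s,t$.

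So $\Delta$ is admissible. Fix a generating tuple of $\Delta^+$ that consists of generators of $\Phi$ and of $R_1,\ldots,R_4$. Its length can be taken between $d$ and $C_0d+d(G)$. Since $\Phi$ fixes $V_0$ pointwise, distinct derivations give distinct homomorphisms $\Phi\to S$. Hence almost all $S$ receive at least
\[
\abs{\F}^{(d+1)n^2}/\abs{\Aut(S)}\geq\abs{S}^{d+1}/\abs{S}^2=\abs{S}^{d-1}
\]
inequivalent generating tuples. This is at least the number of occurrences of $S$ in $P$, and we conclude as in the last paragraph of the proof of Proposition~\ref{prop:alt}.
\end{proof}

\subsection{The general case}

It remains to put the two cases together.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:gen}]
Clearly (c) implies (a). Assume (a), and suppose that infinitely many factors do not contain $\Alt(k)$. Projecting to their product gives an infinite finitely generated torsion group that is residually a finite simple group not containing $\Alt(k)$. As recalled in the introduction, no such group exists. So (a) implies (b).

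Now let $P$ be topologically $d$-generated and of growing rank. Parts (1) and (2) of Theorem~\ref{thm:gen} are the cases $D=2$ and $D=d+1$ of Proposition~\ref{prop:alt}. Frames are perfect and residually finite, so by (1) we may assume that $d(G)\leq2$. Write $P=P_1\times P_2$, where $P_1$ is the product of the alternating factors. If $P_s$ is finite, put $\Gamma_s=P_s$. Otherwise let $\Gamma_s\geq G$ be the torsion frame in $P_s$ given by Proposition~\ref{prop:alt} or~\ref{prop:classical}. Then $\Gamma=\Gamma_1\times\Gamma_2$ is a torsion frame in $P$ that contains $G$ and has at most $Cd$ generators. This proves (3), and shows that (b) implies (c).

Finally, let $F_d$ be free of rank $d\geq2$, and let $P$ be the product of the groups $F_d/N$ over all $N$ with $F_d/N\cong\Alt(n)$ for some $n\geq5$. Then $P$ is topologically $d$-generated and has growing rank. If a homomorphism $F_d\to P$ has dense image, its coordinates have pairwise distinct kernels. For each $n$ there are only finitely many such $N$, so all of them occur as kernels. Their intersection is trivial because $F_d$ is residually an alternating group of degree at least $5$~\cite{KM}. Hence every dense $d$-generated subgroup of $P$ is free, and the bound in (2) cannot be lowered.
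\end{proof}

\end{document}
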